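\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\bt}{\beta}
\newcommand{\dlt}{\delta}
\newcommand{\tht}{\theta}
\newcommand{\bbR}{\mathbb R}
\newcommand{\hp}{\bbR^2_+}
\newcommand{\ohp}{\overline{\bbR^2_+}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calM}{\mathcal M}
\newcommand{\calS}{\mathcal S}

\begin{document}

\title{A short proof of wellposedness for inviscid SQG in the half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Kim and Miura showed that the inviscid SQG equation in the half-plane, with the Dirichlet condition, is locally wellposed in $C^{2,\beta}$ for $0<\beta<1$ and in $W^{3,p}$ for $1<p<\infty$. We give one short proof for both scales. By a maximal function estimate, the boundary contributes only a lower order term to the equation for the Hessian, and the theorem then follows from the contraction principle. We also derive an explicit obstruction to $W^{3,\infty}$ regularity.
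\end{abstract}

\maketitle

\section{Introduction}

\subsection{The equation in the half-plane}

This note is about the inviscid surface quasi-geostrophic equation
\begin{equation}\label{eq:SQG}\tag{SQG}
\rd_t\tht+u\cdot\nb\tht=0
\end{equation}
on $\hp=\{x\in\bbR^2: x_2>0\}$. Writing $\overline{\tht}$ for the extension of $\tht$ which is odd in $x_2$, the velocity is
\begin{equation}\label{eq:BS}\tag{BS}
u=K\overline{\tht},\qquad Kg(x)=P.V.\int_{\bbR^2}\frac{(x-y)^\perp}{|x-y|^3}\,g(y)\,\ud y .
\end{equation}
The components $K_1,K_2$ of $K$ are constant multiples of the Riesz transforms. We take $z^\perp=(z_2,-z_1)$; the opposite convention amounts to changing the sign of $\tht$. We impose
\begin{equation}\label{eq:DBC}\tag{DBC}
\tht(t,x_1,0)=0 .
\end{equation}

In the whole plane, Wu \cite{Wu} proved local wellposedness in $C^r\cap L^q$ for $r>1$. In smooth bounded domains, Constantin and Nguyen \cite{CN} proved it in $H^1_0\cap W^{2,q}$ for $2<q<\infty$. In the half-plane, smooth data violating \eqref{eq:DBC} have no $C^1$ solution \cite{JKY}, although less singular models do allow such data \cite{JKY,Z}. Even under \eqref{eq:DBC}, the function $\rd_{22}\overline\tht$ may jump across the boundary, and then $u\notin W^{2,\infty}$. Jeong, Kim and Miura \cite{JKM} found that $\tht$ nevertheless keeps almost three bounded derivatives. Our purpose is to give a simpler proof of their theorem.

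\subsection{Main Results}

For a space $X$ of continuous functions on $\ohp$, let $X_0$ consist of those elements which have bounded support and are zero on $\rd\hp$. The support may meet the boundary, and no condition is placed on normal derivatives. As in \cite{JKM}, a solution with values in $X_0$ is understood to be supported in a fixed ball.

\begin{maintheorem}[{\cite[Theorem 1]{JKM}}]\label{thm:loc}
Let $X=C^{2,\bt}(\ohp)$ with $0<\bt<1$, or $X=W^{3,p}(\hp)$ with $1<p<\infty$. For every $\tht_0\in X_0$ there is $\dlt>0$ such that \eqref{eq:SQG}, \eqref{eq:BS}, \eqref{eq:DBC} has exactly one solution $\tht\in L^\infty([0,\dlt];X_0)$ with $\tht(0)=\tht_0$. If $X=W^{3,p}(\hp)$, then $\tht\in C([0,\dlt];X_0)$.
\end{maintheorem}

\begin{remark}
The proof gives $\dlt=c/\nrm{\tht_0}_{W^{2,2p}}$, where $p=2/(1-\bt)$ in the H\"older case and $c$ depends only on $X$. Neither the top order norm nor the size of the support enters.
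\end{remark}

It is also shown in \cite{JKM} that Theorem \ref{thm:loc} fails at the endpoint $W^{3,\infty}$. We include a short proof of this complement, in the following form.

\begin{maintheorem}\label{thm:ill}
Let $\tht_0\in C^\infty_0(\ohp)$, and suppose that
\begin{equation}\label{eq:cond}
3\,\rd_{12}\tht_0\,\rd_{22}\tht_0\ne\rd_2\tht_0\,\rd_{122}\tht_0\qquad\text{at some point }x^*\in\rd\hp .
\end{equation}
Then there is no $\dlt>0$ for which the solution lies in $L^\infty([0,\dlt];W^{3,\infty}(\hp))$.
\end{maintheorem}

\begin{remark}
The sufficient condition stated in \cite[Theorem 2]{JKM} is $(\rd_{12}\tht_0\,\rd_{22}\tht_0)(x^*)\neq0$. It coincides with \eqref{eq:cond} when $\rd_2\tht_0(x^*)=0$. This includes the case for which the proof in \cite{JKM} is written out, namely $\tht_0=Ax_1x_2+Bx_2^2$ near $x^*=0$. In general, neither condition implies the other. For instance, \eqref{eq:cond} fails if $\rd_{22}\tht_0=(\rd_2\tht_0)^3$ along the whole boundary, and we make no claim about $W^{3,\infty}$ regularity for such data.
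\end{remark}

\subsection{Discussion of the earlier proof}

The only previous proof of Theorem \ref{thm:loc} known to us is that of \cite{JKM}. It starts from wellposedness at lower regularity and treats the two scales separately. For $C^{2,\bt}$, a logarithm is subtracted from $\rd_{22}u_1$, the modulus of continuity of the remainder is computed, and the solution is built by iteration. For $W^{3,p}$, a boundary integral is subtracted from $\rd_{222}u_1$ and estimated with the trace and Hardy--Littlewood--Sobolev inequalities. The solution is then built by regularizing the kernel and using compactness, and a further argument gives continuity in time.

We keep three ideas of \cite{JKM}. The only bad second derivative of $u$ is $\rd_{22}u_1$, and it is multiplied by $\rd_1\tht$, which vanishes on the boundary. This bad derivative is studied by comparing the odd and even extensions of $\rd_{22}\tht$. The vanishing of $\rd_1\tht$ is exploited through Hardy's inequality in $L^{2p}$. We do not use any result of \cite{JKM}, nor any earlier existence theorem for SQG.

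\subsection{Ideas of the proof}

The simplification has two sources.

\medskip

\noindent\textbf{The boundary term is of lower order.} The odd and even extensions of $\rd_{22}\tht$ differ by a function $k$ supported in the lower half-plane. A point $x\in\hp$ is at distance at least $x_2$ from this support, so $x_2|\nb Kk(x)|$ is bounded by the maximal function of $k$. This needs neither cancellation in the kernel nor regularity of $k$. It follows that $\rd_1\tht\,Kk$ is bounded in $W^{1,p}$ by $C\nrm{\tht}_{W^{2,2p}}^2$. Since no third derivative of $\tht$ appears, the same bound settles the H\"older case, through $W^{1,p}\subset C^{1-2/p}$.

\medskip

\noindent\textbf{No regularization is needed.} The Hessian of a transported scalar obeys an exact identity along the flow, namely \eqref{eq:hess} below. It is valid already in $W^{2,2p}$, where odd reflection is harmless. Integrating it in time proves the higher regularity, which therefore need not be assumed beforehand. It also gives the continuity in time.

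\subsection{Outline of the paper}

Section \ref{sec:prelim} lists the classical inequalities that we use and proves the velocity estimate. Theorem \ref{thm:loc} is proved in Section \ref{sec:lwp}, and Theorem \ref{thm:ill} in Section \ref{sec:ill}.

\subsection{Notation}

The odd and even extensions in $x_2$ of a function $g$ on $\hp$ are $\overline g$ and $\widetilde g$. To treat both cases together, we always put $q=2p>2$ and
\[
Y=W^{1,p}\quad\text{(Sobolev case)},\qquad\quad Y=C^\bt\cap L^q\ \text{ with }\ p=\frac{2}{1-\bt}\quad\text{(H\"older case)}.
\]
We also set
\[
E=\{f\in W^{2,q}(\hp): f=0\text{ on }\rd\hp\},\qquad \calA=\{g\in L^\infty:\nb g\in L^q\}.
\]
With the norm $\nrm{g}_{L^\infty}+\nrm{\nb g}_{L^q}$, the space $\calA$ is a Banach algebra. For functions supported in a fixed ball, $\nrm{f}_X$ is equivalent to $\nrm{f}_{W^{2,q}}+\nrm{\nb^2f}_Y$. Spaces are over $\hp$ unless indicated otherwise, and $(\nb u)_{kl}=\rd_lu_k$. In Sections \ref{sec:prelim} and \ref{sec:lwp}, constants depend only on the choice of $X$.

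\section{Preliminary Estimates}\label{sec:prelim}

\subsection{Classical H\"older and Sobolev estimates}

We use the following textbook facts. See \cite[Chapter 9]{Br} for embeddings, reflections and changes of variables, \cite[Chapters I, II and Appendix A]{St} for the $L^r$ inequalities, and \cite[Chapter 4]{MB} for singular integrals on H\"older spaces.

\begin{enumerate}
\item[(F1)] $W^{1,p}\hookrightarrow Y\hookrightarrow L^q$ and $W^{1,q}\hookrightarrow\calA\hookrightarrow C^{1-1/p}$. Closed balls of $Y$ and of $E$ are closed in $L^q$. By interpolation, a function of time which is continuous in $L^q$ and bounded in $W^{2,q}$ is continuous in $C^1$.

\item[(F2)] Let $Z=Y$ or $Z=W^{1,q}$. By the product rule and (F1), $\nrm{gh}_Z\le C\nrm{g}_{\calA}\nrm{h}_Z$. Composition with a bi-Lipschitz $C^1$ diffeomorphism of $\ohp$ is bounded on $Z$, with norm controlled by the two Lipschitz constants.

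\item[(F3)] Even extension is bounded from $Y$ to $Y(\bbR^2)$. So is odd extension, on functions with zero trace. If $f\in E$, then $\overline f\in W^{2,q}(\bbR^2)$ and
\[
\rd_{11}\overline f=\overline{\rd_{11}f},\qquad \rd_{12}\overline f=\widetilde{\rd_{12}f},\qquad \rd_{22}\overline f=\overline{\rd_{22}f}.
\]

\item[(F4)] The operator $K$ commutes with derivatives. It is bounded on $L^r(\bbR^2)$ for $1<r<\infty$, and on $(C^\bt\cap L^q)(\bbR^2)$. In particular it is bounded on $Y(\bbR^2)$.

\item[(F5)] The Hardy--Littlewood maximal operator $\calM$ is bounded on $L^q(\bbR^2)$. If $g\in W^{1,q}$ has zero trace, then $\nrm{g/x_2}_{L^q}\le C\nrm{\rd_2g}_{L^q}$ (Hardy's inequality).
\end{enumerate}

\subsection{The key estimate on the velocity}

Let $\tht\in E$ and $u=K\overline\tht$. Then $u$ is divergence free, $u_1$ is even in $x_2$, and $u_2$ is odd in $x_2$. By (F3) and (F4),
\begin{equation}\label{eq:low}
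\nrm{u}_{L^q(\bbR^2)}\le C\nrm{\tht}_{L^q},\qquad \nrm{u}_{W^{2,q}(\bbR^2)}\le C\nrm{\tht}_{W^{2,q}}.
\end{equation}
The next lemma accounts for the whole effect of the boundary.

\begin{lemma}[Boundary term]\label{lem:bdry}
Let $k\in L^q(\bbR^2)$ vanish on $\hp$, and let $g\in W^{1,q}(\hp)$ have zero trace. Then
\[
\nrm{g\,Kk}_{W^{1,p}(\hp)}\le C\nrm{g}_{W^{1,q}}\nrm{k}_{L^q(\bbR^2)}.
\]
\end{lemma}

\begin{proof}
The function $Kk$ is smooth in $\hp$. Differentiating under the integral and summing over dyadic annuli, we get for $x\in\hp$
\[
|\nb Kk(x)|\le C\int_{|x-y|\ge x_2}\frac{|k(y)|}{|x-y|^3}\,\ud y\le \frac{C}{x_2}\,\calM k(x).
\]
Hence
\[
|g\,Kk|+|\nb(g\,Kk)|\le \big(|g|+|\nb g|\big)\,|Kk|+C\,\frac{|g|}{x_2}\,\calM k .
\]
By (F4) and (F5), each term on the right is a product of two functions in $L^q=L^{2p}$, and H\"older's inequality gives the claim.
\end{proof}

\begin{lemma}[Bilinear estimate]\label{lem:key}
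Let $\tht,f\in E$, assume $\nb^2\tht\in Y$, and put $u=K\overline\tht$. Then
\[
\nrm{\rd_{ij}u\cdot\nb f}_Y\le C\nrm{\nb^2\tht}_Y\nrm{f}_{W^{2,q}},\qquad i,j\in\{1,2\}.
\]
\end{lemma}

\begin{proof}
Since $\tht$ vanishes on the boundary, so does $\rd_{11}\tht$. By (F3) and (F4), the functions
\[
\rd_{11}u=K\overline{\rd_{11}\tht},\qquad \rd_{12}u=K\widetilde{\rd_{12}\tht},\qquad \rd_{22}u_2=-\rd_{12}u_1
\]
are bounded in $Y$ by $C\nrm{\nb^2\tht}_Y$. Their products with $\nb f$ are estimated by (F2). This leaves only $\rd_{22}u_1\,\rd_1f$. With $h=\rd_{22}\tht$, we have
\begin{equation}\label{eq:split}
\rd_{22}u_1=K_1\overline h=K_1\widetilde h-2K_1k,\qquad k=\mathbf 1_{\{x_2<0\}}\widetilde h .
\end{equation}
The product $\rd_1f\,K_1\widetilde h$ is estimated like the previous ones. Since $\rd_1f$ has zero trace, Lemma \ref{lem:bdry} and the embeddings $W^{1,p}\hookrightarrow Y\hookrightarrow L^q$ give
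\[
\nrm{\rd_1f\,K_1k}_Y\le C\nrm{\rd_1f\,K_1k}_{W^{1,p}}\le C\nrm{f}_{W^{2,q}}\nrm{h}_{L^q}\le C\nrm{f}_{W^{2,q}}\nrm{h}_Y.\qedhere
\]
\end{proof}

\section{Wellposedness in $C^{2,\bt}$ and $W^{3,p}$}\label{sec:lwp}

\subsection{Propagation of the Hessian}

We first consider transport by a given velocity.

\begin{lemma}[Linear transport]\label{lem:transport}
Let $u\in C([0,\dlt];L^q(\bbR^2))$ be divergence free, with $u_2=0$ on $\rd\hp$ and $\nrm{u(t)}_{W^{2,q}(\bbR^2)}\le1/\dlt$ for all $t$. Let $\Phi_t$ be its flow, let $\tht_0\in E$, and set
\[
f(t)=\tht_0\circ\Phi_t^{-1},\qquad G_{ij}=\rd_{ij}u\cdot\nb f .
\]
Then $f\in C([0,\dlt];L^q)$ takes values in $E$, and there is a constant $C_0$ such that for all $t\in[0,\dlt]$,
\begin{align}
\nrm{f(t)}_{W^{2,q}}&\le C_0\nrm{\tht_0}_{W^{2,q}},\label{eq:tr-low}\\
\nrm{\nb^2f(t)}_Y&\le C_0\Big(\nrm{\nb^2\tht_0}_Y+\dlt\sup_{[0,\dlt]}\nrm{G}_Y\Big).\label{eq:tr-high}
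\end{align}
In the Sobolev case, $\nb^2f\in C([0,\dlt];W^{1,p})$ whenever the right side of \eqref{eq:tr-high} is finite.
\end{lemma}

\begin{proof}
\textit{Estimates of the flow.} By (F1), $u$ and $\nb u$ are continuous in $(t,x)$ and bounded by $C/\dlt$. Thus $\Phi_t$ is an area preserving $C^1$ diffeomorphism of $\ohp$ which preserves the boundary, and $\Phi_t^{\pm1}$ have Lipschitz constants at most $C$. The matrices $J=\nb\Phi$ and $B=(\nb u)\circ\Phi$ satisfy
\[
\rd_tJ=BJ,\qquad J(0)=I .
\]
By (F2), $\nrm{B(t)}_{W^{1,q}}\le C/\dlt$. So the Picard series of this linear equation converges in the algebra $\calA$, its $n$th term having norm at most $C^n/n!$. Therefore $\nrm{J(t)}_{\calA}\le C$, and $J$ is Lipschitz in time with values in $\calA$. As $\det J=1$, the entries of $J^{-1}$ are those of $J$ up to order and sign, so the same is true of $J^{-1}$.

\medskip

\noindent\textit{Estimate of $f$ in $W^{2,q}$.} Put $\xi=(\nb f)\circ\Phi$. Differentiating $f\circ\Phi=\tht_0$ gives
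\begin{equation}\label{eq:grad}
\xi=J^{-T}\nb\tht_0,\qquad\text{and hence}\qquad \rd_t\xi=-B^T\xi .
\end{equation}
By (F2), $\xi$ is Lipschitz in time with values in $W^{1,q}$, and
\[
\nrm{\nb f}_{W^{1,q}}\le C\nrm{\xi}_{W^{1,q}}\le C\nrm{\nb\tht_0}_{W^{1,q}}.
\]
The flow preserves the $L^q$ norm and the boundary condition, so $f(t)\in E$ and \eqref{eq:tr-low} holds. Also $\rd_tf=-u\cdot\nb f$ is bounded in $L^q$, so $f\in C([0,\dlt];L^q)$.

\medskip

\noindent\textit{Estimate of $\nb^2f$ in $Y$.} Consider the pulled back Hessian
\[
P=J^T\big((\nb^2f)\circ\Phi\big)J,\qquad\text{that is,}\qquad P_{ij}=\rd_i\Phi\cdot\rd_j\xi .
\]
It is Lipschitz in time with values in $L^q$. For almost every $t$, the product rule and \eqref{eq:grad} give
\[
\rd_tP_{ij}=(B\,\rd_i\Phi)\cdot\rd_j\xi-\rd_i\Phi\cdot\rd_j(B^T\xi)=-\big((\rd_jB)\,\rd_i\Phi\big)\cdot\xi .
\]
Since $\rd_jB_{kl}=\sum_n\big((\rd_{ln}u_k)\circ\Phi\big)J_{nj}$, this reads
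\begin{equation}\label{eq:hess}
\rd_tP=-J^T(G\circ\Phi)J,\qquad P(0)=\nb^2\tht_0 .
\end{equation}
Assume that the right side of \eqref{eq:tr-high} is finite. By (F2), $\rd_tP$ takes values in the ball of $Y$ of radius $C\sup\nrm{G}_Y$. This ball is convex and closed in $L^q$, so it contains all time averages of $\rd_tP$. Thus $P(t)\in Y$, and
\[
\nrm{P(t)-P(s)}_Y\le C|t-s|\sup_{[0,\dlt]}\nrm{G}_Y .
\]
Now \eqref{eq:tr-high} follows from (F2) and the formula $\nb^2f(t)=(J^{-T}PJ^{-1})(t)\circ\Phi_t^{-1}$.

\medskip

\noindent\textit{Continuity in time.} Let $Y=W^{1,p}$. In the last formula, $J^{-T}PJ^{-1}$ is Lipschitz in time with values in $W^{1,p}$, and composition with $\Phi_t^{-1}$ is uniformly bounded on $W^{1,p}$. It is therefore enough to know that $t\mapsto g\circ\Phi_t^{-1}$ is continuous in $W^{1,p}$ for each fixed $g\in W^{1,p}$. This holds when $g$ is smooth on $\ohp$ with bounded support, because $\Phi_t^{-1}$ and its gradient are continuous in $(t,x)$. The general case follows by density.
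\end{proof}

\begin{remark}
Formula \eqref{eq:grad} is the classical Cauchy formula for a transported gradient (see \cite{CMT} for its role in SQG), and \eqref{eq:hess} is its derivative.
\end{remark}

\subsection{Existence and uniqueness}

We use the standard device of contracting in a weak norm on a set which is bounded in a strong norm; see Kato \cite{Ka}.

\begin{proof}[Proof of Theorem \ref{thm:loc}]
\textit{An invariant set.} For existence we may assume $\tht_0\neq0$. Put $m=\nrm{\tht_0}_{W^{2,q}}$, $N=\nrm{\nb^2\tht_0}_Y$ and $\dlt=c/m$, where $c>0$ is a small constant. Let $\calS$ be the set of $\tht\in C([0,\dlt];L^q)$ such that, for every $t$,
\[
\tht(t)\in E,\qquad \nrm{\tht(t)}_{W^{2,q}}\le C_0m,\qquad \nrm{\nb^2\tht(t)}_Y\le2C_0N .
\]
It contains $0$. By (F1) it is closed in $C([0,\dlt];L^q)$; here we use that the balls of $Y$, being convex, are also weakly closed in $L^q$.

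For $\tht\in\calS$ and $c$ small, \eqref{eq:low} shows that $u=K\overline\tht$ satisfies the hypotheses of Lemma \ref{lem:transport}. Let $\Gamma\tht=f$ be the function defined there. Then $\nrm{f}_{W^{2,q}}\le C_0m$ by \eqref{eq:tr-low}, and so $\nrm{G}_Y\le CmN$ by Lemma \ref{lem:key}. By \eqref{eq:tr-high},
\[
\nrm{\nb^2f(t)}_Y\le C_0(1+Cc)N\le2C_0N
\]
if $c$ is small. Hence $\Gamma$ maps $\calS$ into itself.

\medskip

\noindent\textit{Contraction.} For $i=1,2$, let $\tht^{(i)}\in\calS$ have velocity $u^{(i)}$, and let $f^{(i)}=\Gamma\tht^{(i)}$. Then
\[
(\rd_t+u^{(1)}\cdot\nb)(f^{(1)}-f^{(2)})=-(u^{(1)}-u^{(2)})\cdot\nb f^{(2)} .
\]
Integrating along the area preserving flow of $u^{(1)}$ and using \eqref{eq:low}, we obtain
\begin{equation}\label{eq:diff}
\nrm{(f^{(1)}-f^{(2)})(t)}_{L^q}\le C\int_0^t\nrm{\nb f^{(2)}}_{L^\infty}\nrm{\tht^{(1)}-\tht^{(2)}}_{L^q}\,\ud s .
\end{equation}
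Since $\dlt\nrm{\nb f^{(2)}}_{L^\infty}\le Cc$, the map $\Gamma$ is a contraction for small $c$.

Its fixed point $\tht$ solves \eqref{eq:SQG}, \eqref{eq:BS}, \eqref{eq:DBC} with datum $\tht_0$. The velocity is bounded, so the support of $\tht$ stays in a fixed ball, and $\tht\in L^\infty([0,\dlt];X_0)$. In the Sobolev case, Lemma \ref{lem:transport} gives $\nb^2\tht\in C([0,\dlt];W^{1,p})$. As the support is bounded, Poincar\'e's inequality yields $\tht\in C([0,\dlt];W^{3,p})$.

\medskip

\noindent\textit{Uniqueness.} Any solution in $L^\infty([0,\dlt];X_0)$ is bounded in $E$, and $\rd_t\tht=-u\cdot\nb\tht$ is bounded in $L^q$. By (F1), $\tht$ and $u$ are continuous in time with values in $C^1$, so the solution is classical. Thus, for two solutions with the same datum, the derivation of \eqref{eq:diff} applies with $f^{(i)}=\tht^{(i)}$. Gr\"onwall's inequality shows that they coincide.
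\end{proof}

\section{Illposedness in $W^{3,\infty}$}\label{sec:ill}

As in \cite{JKM}, the loss of regularity comes from a logarithm in $\rd_{22}u_1$. We detect it by testing the equation against functions of $x_1$, which avoids any estimate on the second derivatives of $u_2$.

\begin{proof}[Proof of Theorem \ref{thm:ill}]
Suppose that $\tht\in L^\infty([0,\dlt];W^{3,\infty})$. After decreasing $\dlt$, Theorem \ref{thm:loc} with $p=3$ gives $\tht\in C([0,\dlt];C^2(\ohp))$. In particular, $\nb^2\tht(t)$ is Lipschitz for every $t$, with a uniform bound. Let
\[
a=\rd_2\tht(t,x_1,0),\qquad b=\rd_{22}\tht(t,x_1,0),\qquad v=u_1(t,x_1,0),
\]
and let a prime denote $\rd_1$. All error terms below are uniform in $t\in[0,\dlt]$, $x_1\in\bbR$ and $0<x_2<1/2$.

\medskip

\noindent\textit{Expansion of the velocity.} In \eqref{eq:split}, the term $K_1\widetilde h$ is bounded by (F4), and
\[
K_1k(x)=\int_{\hp}\frac{x_2+y_2}{|x-\bar y|^3}\,h(y)\,\ud y,\qquad \bar y=(y_1,-y_2).
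\]
The region $y_2>1$ contributes $O(1)$. In the strip $0<y_2<1$, replacing $h(y)$ by $b(x_1)$ costs $O(1)$, because $|h(y)-b(x_1)|\le C\min\{1,|x-\bar y|\}$. The integral of the kernel in $y_1$ equals $2/(x_2+y_2)$. Hence $K_1k=-2b\log x_2+O(1)$, and we recover the asymptotics found in \cite{JKM}:
\[
\rd_{22}u_1=4b\log x_2+O(1).
\]
Since $u_1$ is $C^1$ and even in $x_2$, we have $\rd_2u_1=0$ on the boundary. Integrating in $x_2$, we find
\begin{equation}\label{eq:w}
w:=u_1-v=2b\,x_2^2\log x_2+O(x_2^2),\qquad \psi:=\int_0^{x_2}w(t,x_1,s)\,\ud s=\tfrac23\,b\,x_2^3\log x_2+O(x_2^3).
\end{equation}
Incompressibility gives $u_2=-x_2v'-\rd_1\psi$.

\medskip

\noindent\textit{Testing the equation.} Fix $\varphi\in C_c^\infty(\bbR)$ and $0<\tau\le\dlt$. Multiply \eqref{eq:SQG} by $\varphi(x_1)$ and integrate in $x_1$ and $t$, keeping $x_2$ fixed. Integration by parts in $x_1$ gives
\begin{multline*}
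\int_0^\tau\!\!\int_\bbR\big[\varphi\,w\,\rd_1\tht+\psi\,\rd_1(\varphi\,\rd_2\tht)\big]\,\ud x_1\ud t\\
=\int_\bbR\varphi\,(\tht_0-\tht(\tau))\,\ud x_1+\int_0^\tau\!\!\int_\bbR\big[(\varphi v)'\,\tht+\varphi v'\,x_2\rd_2\tht\big]\,\ud x_1\ud t .
\end{multline*}
By Taylor's formula, $\tht=ax_2+\frac12bx_2^2+O(x_2^3)$ and $x_2\rd_2\tht=ax_2+bx_2^2+O(x_2^3)$. So the right side has the form $c_1x_2+c_2x_2^2+O(x_2^3)$. On the left we use \eqref{eq:w}, together with $\rd_1\tht=a'x_2+O(x_2^2)$ and $\rd_1(\varphi\,\rd_2\tht)=(\varphi a)'+O(x_2)$. The result is
\[
\tfrac23\,x_2^3\log x_2\int_0^\tau\!\!\int_\bbR b\,\big[3\varphi a'+(\varphi a)'\big]\,\ud x_1\ud t=c_1x_2+c_2x_2^2+O(x_2^3).
\]
Letting $x_2\to0$, we see first that $c_1=c_2=0$, and then that the double integral is zero. The inner integral is continuous in $t$ and $\tau$ is arbitrary, so it vanishes at $t=0$. At that time $a$ and $b$ are smooth, and one more integration by parts gives
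\[
\int_\bbR\varphi\,(3a'b-ab')\big|_{t=0}\,\ud x_1=0 .
\]
Since $\varphi$ is arbitrary, this contradicts \eqref{eq:cond}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, New York, 2011.

\bibitem{CMT} P. Constantin, A. J. Majda, and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity \textbf{7} (1994), 1495--1533.

\bibitem{CN} P. Constantin and H. Q. Nguyen, \emph{Local and global strong solutions for SQG in bounded domains}, Phys. D \textbf{376/377} (2018), 195--203.

\bibitem{JKM} I.-J. Jeong, J. Kim, and H. Miura, \emph{Wellposedness of inviscid SQG in the half-plane}, arXiv:2506.06601.

\bibitem{JKY} I.-J. Jeong, J. Kim, and Y. Yao, \emph{On well-posedness of $\alpha$-SQG equations in the half-plane}, arXiv:2305.04300.

\bibitem{Ka} T. Kato, \emph{Quasi-linear equations of evolution, with applications to partial differential equations}, in Spectral Theory and Differential Equations, Lecture Notes in Math. \textbf{448}, Springer, Berlin, 1975, 25--70.

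\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and Incompressible Flow}, Cambridge University Press, Cambridge, 2002.

\bibitem{St} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\bibitem{Wu} J. Wu, \emph{Solutions of the 2D quasi-geostrophic equation in H\"older spaces}, Nonlinear Anal. \textbf{62} (2005), 579--594.

\bibitem{Z} A. Zlato\v{s}, \emph{Local regularity and finite time singularity for the generalized SQG equation on the half-plane}, arXiv:2305.02427.

\end{thebibliography}

\end{document}
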